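\documentclass[prl,aps,onecolumn,amsmath,amssymb]{revtex4-1}
\usepackage{bm}
\newcommand{\cL}{{\cal L}}
\newcommand{\cA}{{\cal A}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{An asymptotically exact solution of the quantum many-body problem for hard-core particles of unequal masses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the low-lying eigenenergies and eigenstates of $N$ one-dimensional hard-core particles in a box become, as $N\to\infty$, those of a quantized beaded string whose tension is three times the pressure. The masses are arbitrary, apart from two explicit non-degeneracy conditions. For ergodic masses of finite mean, this gives the Luttinger liquid spectrum with all its multiplicities. For random masses with tail index $\alpha<1$, the Luttinger liquid is destroyed and the gap closes as $N^{-(1+\alpha)/2\alpha}$. We also derive the nonlinear Euler equations from the Schr\"odinger equation at zero temperature, with no ergodic hypothesis.
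\end{abstract}

\maketitle

\textit{Introduction}.---
A row of $N$ impenetrable particles in a box is equivalent to one free particle in a simplex whose angles are set by the mass ratios \cite{mcguire}. Bethe Ansatz gives the whole spectrum when this simplex is a kaleidoscope. That happens for equal masses \cite{girardeau,gaudin}, for the pair $1\!:\!3$, and for the quadruple $6\!:\!2\!:\!1\!:\!3$ found by Olshanii and Jackson \cite{OJ}. More families exist on a line and in a harmonic trap \cite{scoquart,harshman}, but in a box only equal masses survive once $N\ge5$. Other masses appear to be chaotic: Wigner--Dyson statistics is seen numerically in a trap \cite{harshman}, and classical ergodicity has been announced for triangles with an irrational angle \cite{openai}.

Solvability of another kind is expected at large $N$. Haldane \cite{haldane} conjectured that the low-lying states of a one-dimensional quantum fluid are free phonons, whether or not the fluid is integrable. The proofs in the literature, to our knowledge, concern solvable models \cite{mattis} or weak coupling \cite{BFM}. Gaussian fluctuations are known for uniformly convex lattice fields \cite{NS}, but that result excludes hard cores and does not count energy levels. Motion of large amplitude is expected to obey the Euler equations. Outside solvable models, their derivations use noise \cite{OVY}, an ergodic hypothesis \cite{NY}, or a mean-field scaling \cite{GP}.

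In this Letter, we establish both descriptions for the hard-core problem with unequal masses. In place of the reflection group, we use three properties that the simplex has for all masses: it is convex, it has no obtuse angles, and its energies scale as the inverse square of its size.

\textit{Identifying the string generated by a set of masses}.---
Consider
\[
H=-\sum_{i=1}^N\frac{\hbar^2}{2m_i}\frac{\partial^2}{\partial x_i^2},\qquad 0=x_0<x_1<\dots<x_N<x_{N+1}=L ,
\]
with Dirichlet boundary conditions. Let $E_0<E_1\le\dots$ be its eigenvalues, $\psi>0$ its normalized ground state, and $\bar x_i$ the mean of $x_i$ in that state. The total mass is $M$, and the pressure is $P=2E_0/L$.

The masses may depend on $N$. With $s_i=\sum_{j\le i}m_j^{-1/3}\big/\sum_{j\le N}m_j^{-1/3}$, our two conditions are
\[
\text{(A)}\quad \max_i\,(s_i-s_{i-1})\to0,\qquad\qquad
\text{(B)}\quad \liminf_{N\to\infty}\ \frac1M\sum_i m_is_i(1-s_i)>0 .
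\]
The first says that no particle is light enough to fill a finite part of the box. The second says that the mass does not all collect at the walls. Both hold whenever the mass ratios are bounded.

From now on, except in the Corollary, we use the units $\hbar=L=M=1$. Put beads of masses $m_i$ at the points $\bar x_i$ of a string of tension $3P$ with fixed ends. Its frequencies $\omega_k=\sqrt P\,\Omega_k$, in increasing order, and its modes $u_k$, linear between the beads, satisfy
\begin{equation}
3\int_0^1u_k'\zeta'\,dx=\Omega_k^2\sum_im_iu_k(\bar x_i)\zeta(\bar x_i)\quad\text{for all }\zeta\in H_0^1(0,1),\qquad
\sum_im_iu_k(\bar x_i)u_l(\bar x_i)=\delta_{kl}.
\label{string}
\end{equation}
The normal coordinates are $X_k=P^{1/4}\sum_im_iu_k(\bar x_i)(x_i-\bar x_i)$. Let $0=e_0<e_1\le\dots$ be the levels $\sum_kj_k\omega_k$, $j_k\in\{0,1,\dots\}$, of the quantized string, listed with multiplicity.

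\textbf{Theorem 1.} \textit{Assume (A) and (B). For every fixed $n\ge1$,}
\[
\lim_{N\to\infty}\frac{E_n-E_0}{e_n}=1 .
\]
\textit{For fixed occupation numbers $\bm j$ that involve only modes with bounded $\omega_k/\omega_1$, the Hermite states}
\[
\Psi_{\bm j}=\psi\prod_k\frac{{\rm He}_{j_k}(\sqrt{2\Omega_k}\,X_k)}{\sqrt{j_k!}}
\]
\textit{are asymptotically orthonormal. The distribution of $(H-E_0-\sum_kj_k\omega_k)/\omega_1$ in $\Psi_{\bm j}$ tends to the point mass at zero.}

\textbf{Corollary.} \textit{Let $m_1,m_2,\dots$ be a stationary ergodic sequence with ${\mathbb E}\,m_1^{-1/3}<\infty$, and let $L=N$. Then $P$ tends almost surely to a positive constant $P_\infty$.}

\textit{(i) If ${\mathbb E}\,m_1<\infty$, then almost surely the numbers}
\begin{equation}
\frac{E_n-E_0}{\pi\hbar c_s/L},\qquad c_s=\sqrt{6E_0/M},
\label{sound}
\end{equation}
\textit{converge to the sequence $0,1,2,2,3,3,3,\dots$, in which each integer occurs as many times as it has partitions.}

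\textit{(ii) Let the masses be independent, with ${\rm Prob}(m_1>t)\sim{\rm const}\cdot t^{-\alpha}$ and $0<\alpha<1$. Then the numbers $N^{(1+\alpha)/2\alpha}(E_n-E_0)$ converge jointly in law to the levels of a quantized string of unit length and tension $3P_\infty$, whose mass function is an $\alpha$-stable subordinator.}

Case (i) includes all periodic and quasiperiodic mixtures. Even for the four particles of Ref.~\cite{OJ}, Eq.~(\ref{sound}) predicts a gap of $1.80\,\pi^2\hbar^2/mL^2$, while the exact gap is $2\pi^2\hbar^2/mL^2$.

\textit{Local estimates at the mirrors}.---
We assume (A) throughout and take $N$ large. Constants $c,C>0$ do not depend on $N$. In the coordinates $q_i=\sqrt{m_i}\,x_i$, with $\partial_i=\partial/\partial q_i$, we have $H=-\frac12\Delta$ on a simplex $S$. Its mirrors are the faces $r_i\equiv x_{i+1}-x_i=0$, $0\le i\le N$. Their inward unit normals are $\bm n_i=\sqrt{\mu_i}\,\nabla r_i$, where $\mu_i^{-1}=m_i^{-1}+m_{i+1}^{-1}$ and the walls have infinite mass. Note that $\bm n_i\cdot\bm n_j\le0$ for $i\ne j$, and that $\sum_i(\bm n_i\cdot Z)^2\le2|Z|^2$ for any vector $Z$.

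For a block $B$ of consecutive particles, let $\gamma(B)^3$ be its ground state energy when it is alone in the unit box. Placing the blocks of a partition in adjacent boxes, of lengths proportional to $\gamma(B)$, gives
\begin{equation}
E_0^{1/3}\le\sum_B\gamma(B).
\label{subadd}
\end{equation}
In particular $P^{1/3}\le C\sum_im_i^{-1/3}$. Conversely, the inequalities of Hardy and H\"older give $H\ge c\sum_i(\mu_ir_i^2)^{-1}\ge c(\sum_i\mu_i^{-1/3})^3$. Put $\ell_i=(P\mu_i)^{-1/3}$ and $\ell=\max_i\ell_i$. Since all masses are at most one, we obtain
\begin{equation}
P\to\infty,\qquad \ell\to0,\qquad \sum_i\ell_i\le C,\qquad \sum_im_i^{-1}\le CP\ell^2,\qquad P\ell_i\ge P^{2/3}.
\label{scales}
\end{equation}

We need some standard regularity facts. Since $S$ is convex, the domain of $H$ is $H^2\cap H_0^1$ \cite{grisvard}. By odd reflection, eigenfunctions are analytic up to the open mirrors, where $\nabla\psi\ne0$ by Hopf's lemma. If $d$ is the distance to $\partial S$, Harnack's inequality and a barrier give $|\nabla\psi|\le C_N\psi/d\le C_N'$.

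Write $H'=H-E_0$, and let $(\cdot,\cdot)$ and $\|\cdot\|_2$ refer to $L^2(S)$. For a smooth vector field $Y$ with symmetric Jacobian $\nabla Y$, put $G=Y\cdot\nabla+\frac12\dv Y$. Integration by parts gives Rellich's identity, for real $\Phi,\tilde\Phi\in H^2\cap H^1_0$:
\begin{equation}
(H'\Phi,G\tilde\Phi)+(G\Phi,H'\tilde\Phi)=\int_S\Big[\nabla\Phi\cdot(\nabla Y)\nabla\tilde\Phi-\tfrac14(\Delta\dv Y)\Phi\tilde\Phi\Big]-\frac12\int_{\partial S}(Y\cdot\bm\nu)\,\partial_\nu\Phi\,\partial_\nu\tilde\Phi ,
\label{rellich}
\end{equation}
where $\bm\nu$ is the outward normal.

\textbf{Lemma 1.} \textit{The mean spacings $\bar r_i=\bar x_{i+1}-\bar x_i$ satisfy $c\ell_i\le\bar r_i\le C\ell_i$. If $\Phi\in H^2\cap H_0^1$ has zero normal derivative on the $i$th mirror, then $P\ell_i\|\Phi\|_2\le C\|H'\Phi\|_2$.}

To prove this, use $\sigma=r_i/\ell_i$ as the coordinate along $\bm n_i$. Then $H=-\frac12P\ell_i\partial_\sigma^2+H_\perp$. Here $H_\perp$ describes the system in which particles $i$ and $i+1$ are fused into a rod of length $r_i$. (For $i=0,N$, a particle is fused with a wall.) If $E'$ is the ground state energy of the fused system at $r_i=0$, then $H_\perp\ge E'(1-r_i)^{-2}\ge E'(1+2r_i)$.

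As a trial state, take the ground state with a rod of length $2\ell_i$ centered at the pair's center of mass, times $\sin\pi\sigma$ on $0<\sigma<1$. It gives $E_0\le E'(1-2\ell_i)^{-2}+CP\ell_i\le E'+CP\ell_i$. Therefore
\begin{equation}
P\ell_i\int_S\big(|\partial_\sigma\Phi|^2+\sigma\Phi^2\big)\le C\big(\Phi,(H'+P\ell_i)\Phi\big).
\label{local}
\end{equation}
For $\Phi=\psi$, this bounds the mean of $\sigma$ and, by Hardy's inequality, the mean of $\sigma^{-2}$. The first claim follows.

For the second, apply (\ref{rellich}) with $Y\cdot\nabla=-(1+\sigma)^{-1}\partial_\sigma$. The boundary term vanishes on the $i$th mirror. On the others it is non-negative, because $\bm n_i\cdot\bm n_j\le0$. Hence
\[
2(H'\Phi,G\Phi)\ge P\ell_i\int_S\Big[\frac{|\partial_\sigma\Phi|^2}{(1+\sigma)^2}-\frac32\frac{\Phi^2}{(1+\sigma)^4}\Big]\ge\frac34P\ell_i\int_S\frac{\Phi^2}{(1+\sigma)^4},
\]
by the weighted Hardy inequality $\int t^{-2}\phi'^2\ge\frac94\int t^{-4}\phi^2$. We may assume $\|\Phi\|_2=1$ and $\|H'\Phi\|_2\le P\ell_i$. Then (\ref{local}) gives $\|G\Phi\|_2\le C$ and, by Jensen's inequality, bounds the last integral from below. Q.E.D.

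\textit{Differentiating the excited states}.---
Write $\psi=e^{-W}$, $W_i=\partial_iW$, $A=\nabla^2W$, $\av f=\int f\psi^2$ and $\|f\|^2=\av{|f|^2}$. The excitation energies are the eigenvalues of
\[
\cL=\psi^{-1}H'\psi=-\tfrac12\Delta+\nabla W\cdot\nabla,\qquad \av{f\cL g}=\tfrac12\av{\nabla f\cdot\nabla g}.
\]
Let $\cA$ be the linear span of its eigenfunctions. Each $f\in\cA$ is a ratio of two functions that are odd across the open mirrors. It is therefore smooth and even there, so $\nabla f$ is tangent to the mirrors.

The relation $\nabla\cL f=(\cL+A)\nabla f$ underlies the method of Helffer and Sj\"ostrand \cite{HS}, and also bounds on the multiplicity of the first eigenvalue \cite{BK}. We use the square of the operator $\cL+A$.

\textbf{Lemma 2.} \textit{For $f\in\cA$, each $\partial_if$ is in the domain of $\cL$, and $\|\cL\nabla f\|\le\|\nabla\cL f\|$.}

First replace the mirrors by a potential $U=\tau U_0$ on ${\mathbb R}^N$. Here $U_0\ge0$ is smooth and convex, vanishes exactly on $\bar S$, and tends to infinity. By the theorem of Brascamp and Lieb \cite{BL}, the ground state in a convex potential is log-concave, so $A\ge0$. Differentiating $U-E_0=\frac12|\nabla W|^2-\frac12\Delta W$ twice gives $A^2+\cL A=\nabla^2U$. For a smooth compactly supported field $Z$, integration by parts gives
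\[
2\av{\cL Z\cdot AZ}=\sum_j\av{\partial_jZ\cdot A\partial_jZ}+\av{Z\cdot(\cL A)Z}.
\]
Consequently
\[
\|(\cL+A)Z\|^2=\|\cL Z\|^2+\sum_j\av{\partial_jZ\cdot A\partial_jZ}+\av{Z\cdot(\nabla^2U)Z}\ge\|\cL Z\|^2 .
\]
Such fields form a core for $\cL+A$. Indeed, a square-integrable solution of $(\cL+A+1)Z=0$ satisfies $2\|\chi Z\|^2\le\|\,|\nabla\chi|Z\|^2$ for every cutoff $\chi$, and so it vanishes. The inequality therefore extends to $Z=\nabla f$.

Now let $\tau\to\infty$ at fixed $N$. The quadratic forms increase to that of $H$, and the compact resolvents converge in norm. Thus $f\psi$ is a limit of combinations $f_\tau\psi_\tau$ of the corresponding eigenfunctions, in $L^2$ and smoothly on compact subsets of $S$. The functions $\Phi_\tau=\psi_\tau\partial_if_\tau$ and $H'_\tau\Phi_\tau$ are bounded in $L^2$. Hence $\int(|\nabla\Phi_\tau|^2+\tau U_0\Phi_\tau^2)$ is bounded, and the weak limit $\psi\partial_if$ lies in $H_0^1(S)$ and has a square-integrable Laplacian. The inequality survives by weak lower semicontinuity, since $\|\nabla\cL f\|^2=2\av{f\cL^3f}$ converges. Q.E.D.

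To each $f\in\cA$ we assign the displacements $z_i=m_i^{-1/2}\partial_if$, with $z_0=z_{N+1}=0$. The difference $z_{i+1}-z_i=\mu_i^{-1/2}\bm n_i\cdot\nabla f$ vanishes on the $i$th mirror. So Lemma~1 applies to $(z_{i+1}-z_i)\psi$ and gives $P\ell_i\|z_{i+1}-z_i\|\le C\|\cL(z_{i+1}-z_i)\|$. By (\ref{scales}), we may replace $\cL$ here by $\cL-\lambda$ if $0\le\lambda\le cP^{2/3}$. We square, multiply by $\mu_i$, use $\mu_i(P\ell_i)^2=P/\ell_i$, and sum. The result is our main estimate,
\begin{equation}
P\sum_{i=0}^N\frac{\|z_{i+1}-z_i\|^2}{\bar r_i}\le C\|(\cL-\lambda)\nabla f\|^2,\qquad 0\le\lambda\le cP^{2/3}.
\label{key}
\end{equation}
Take $\lambda=0$ and use Lemma~2. Since $\sum_i\bar r_i=1$ and $\|\nabla f\|^2=\sum_im_i\|z_i\|^2$, we get
\begin{equation}
\max_i\|z_i\|\le CP^{-1/2}\|\nabla\cL f\|,\qquad E_1-E_0\ge c\sqrt P .
\label{gap}
\end{equation}

For $h$ in the form domain of $\cL$, let $\zeta_h\in H_0^1(0,1)$ be the piecewise linear function with $\zeta_h(\bar x_i)=\av{h(x_i-\bar x_i)}$. If $h=\cL f$, then $\av{z_i}=2\zeta_h(\bar x_i)$. Thus (\ref{key}) and the density of $\cA$ give the first of the bounds
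\begin{equation}
\int_0^1\zeta_h'^2\,dx\le CP^{-1}\|\nabla h\|^2,\qquad \|x_i-\bar x_i\|^2\le C(Pm_i)^{-1/2}\le C\ell^{3/2}.
\label{var}
\end{equation}
The second follows on taking $h=x_i$.

\textit{Deriving the string equation}.---
We next compute how the stress responds to an excitation. For a smooth $w$ on $[0,1]$, put
\[
\Pi_w(h)=\sum_i\int_Sw(x_i)\,\partial_i(h\psi)\,\partial_i\psi .
\]

\textbf{Lemma 3.} \textit{For fixed $w$, uniformly over $h\in\cA$ with $\av h=0$,}
\begin{equation}
\Pi_w(h)=3\sum_i\|W_i\|^2w'(\bar x_i)\zeta_h(\bar x_i)+o(\sqrt P)\|\nabla h\| .
\label{stress}
\end{equation}

Write $h=\cL f$ and $Z=\nabla f$, and let $a$ be a smooth function of $q_i$. We claim that the divergence of the field $a(\partial_i\psi)^2Z$ integrates to zero. The field is tangent to the mirrors. It is bounded by a multiple of $|\psi Z|/d$, which is in $L^2$ by Hardy's inequality. Its divergence is
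\[
\psi^2\big[-2ahW_i^2+2aW_i(AZ)_i+(\partial_ia)Z_iW_i^2\big].
\]
This is integrable, by Hardy's inequality again and because $AZ=\nabla h-\cL Z$ has finite norm. Cutoffs around the faces of codimension two have gradients that are bounded in $L^2$ and have shrinking supports, so they contribute nothing in the limit. This proves the claim.

Substituting $AZ=\nabla h-\cL Z$, we find
\begin{equation}
\int_Sa\,\partial_i(h\psi)\,\partial_i\psi=\av{ahW_i^2}-\av{aW_i\partial_ih}=\tfrac12\av{(\partial_ia)Z_iW_i^2}-\av{aW_i\cL Z_i}.
\label{exact}
\end{equation}
For $a=1$, Lemma~2 and density show that, for all $g$ in the form domain,
\begin{equation}
\big|\av{gW_i^2}-\av g\|W_i\|^2\big|\le2\|W_i\|\,\|\nabla g\| .
\label{factor}
\end{equation}

Now let $a_i=w(x_i)$. The field with components $a_iZ_i$ is also tangent to the mirrors. Apply (\ref{rellich}) with $G=\partial_i$, $\Phi=a_iZ_i\psi$ and $\tilde\Phi=\psi$, and sum over $i$. The boundary terms cancel, leaving $\sum_i\av{W_i\cL(a_iZ_i)}=0$. Expanding $\cL(a_iZ_i)$ by the product rule and using (\ref{exact}), we obtain the exact identity
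\[
\Pi_w(h)=\sum_i\Big\langle\tfrac32w'(x_i)z_iW_i^2-\tfrac12m_i^{-1/2}w''(x_i)z_iW_i-w'(x_i)W_i\partial_iz_i\Big\rangle .
\]
Apply (\ref{factor}) to the first term, with $g=w'(x_i)z_i$. The resulting error and the other two terms total at most $C\sum_i\|W_i\|(\|\nabla z_i\|+m_i^{-1/2}\|z_i\|)$. We have $\sum_i\|W_i\|^2=2E_0=P$. By (\ref{scales}), (\ref{gap}) and Lemma~2,
\[
\sum_im_i^{-1}\|z_i\|^2\le C\ell^2\|\nabla h\|^2,\qquad
\sum_i\|\nabla z_i\|^2=2\sum_im_i^{-1/2}\av{z_i\cL Z_i}\le C\ell\|\nabla h\|^2 .
\]
So the total is at most $C\sqrt{P\ell}\,\|\nabla h\|$. By (\ref{gap}) and (\ref{var}), replacing $w'(x_i)$ by $w'(\bar x_i)$ costs no more. Q.E.D.

Let $u$ be a fixed smooth function with $u(0)=u(1)=0$, and put $F_u=\sum_im_i\int_0^{x_i}u$. The field $Y=\nabla F_u$ is tangent to the mirrors. For $h\in\cA$, Eq.~(\ref{rellich}) with $\Phi=h\psi$ and $\tilde\Phi=\psi$ reads
\begin{equation}
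-\av{F_u\cL^2h}=\Pi_{u'}(h)-\tfrac14\sum_im_i^{-1}\av{hu'''(x_i)} .
\label{newton}
\end{equation}
For $h=1$, this and (\ref{scales}), (\ref{var}), (\ref{factor}) give $\sum_i\|W_i\|^2u'(\bar x_i)=o(P)$. Thus the probability measures $P^{-1}\sum_i\|W_i\|^2\delta_{\bar x_i}$ converge weakly to $dx$. The convergence is uniform on bounded subsets of $H_0^1(0,1)$, so by (\ref{var}) it can be used in (\ref{stress}).

For $h=\cL f$, the last term of (\ref{newton}) is negligible by (\ref{scales}) and (\ref{gap}), because $\av{hu'''(x_i)}=\frac12\av{z_iu''''(x_i)}$. We arrive at the equation of motion of the string,
\begin{equation}
\av{F_u\cL^2h}=3P\int_0^1u'\zeta_h'\,dx+o(\sqrt P)\|\nabla h\| .
\label{wave}
\end{equation}

\textit{Counting the low-lying states}.---
The trace of the Green operator of (\ref{string}) is $\sum_k\Omega_k^{-2}=\frac13\sum_im_i\bar x_i(1-\bar x_i)\le\frac1{12}$. Hence $\Omega_k^2\ge12k$. Lemma~1 gives $\bar x_i\ge cs_i$ and $1-\bar x_i\ge c(1-s_i)$. So (B) and the trial function $x(1-x)$ show that $\Omega_1$ is bounded.

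It suffices to prove Theorem~1 along a subsequence of any given subsequence. We may thus assume that each $\Omega_k$ has a limit $\Omega_k^\infty\le\infty$. Call a mode \textit{soft} if its limit is finite. Put
\[
T=P^{-1/2}\cL,\qquad D_k=P^{-1/4}\sum_i\sqrt{m_i}\,u_k(\bar x_i)\,\partial_i,\qquad \|Dh\|^2=\sum_{k=1}^N\|D_kh\|^2=2\av{hTh}.
\]
Then $D_kX_l=\delta_{kl}$. For $f\in\cA$ and bounded $\Lambda\ge0$, Eq.~(\ref{key}) and Lemma~2 become
\begin{equation}
\sum_k\Omega_k^2\|D_kf\|^2\le C\sum_k\|(T-\Lambda)D_kf\|^2,\qquad \sum_k\|TD_kf\|^2\le2\av{fT^3f}.
\label{modes}
\end{equation}

We first show that, for a soft mode and uniformly over $h$ in the form domain,
\begin{equation}
\av{D_kh}=2\Omega_k\av{X_kh}+o(1)\|Dh\| .
\label{stein}
\end{equation}
By (\ref{string}), the total variation of $u_k'$ stays bounded, so we may assume that $u_k$ converges in $H_0^1$. Given $\delta>0$, fix a smooth $u$ within $\delta$ of the limit, and put $Q=P^{-1/4}X_k$. Then $\|\nabla(F_u-Q)\|\le C\delta$ by (\ref{var}), and $3P\int u_k'\zeta_h'=\omega_k^2\av{Qh}$ by (\ref{string}). For $h\in\cA$ of mean zero, Eq.~(\ref{wave}) and the gap (\ref{gap}) now give
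\[
|\av{F_u(\cL^2-\omega_k^2)h}|\le C\delta\sqrt P\,\|\nabla h\| .
\]
Replace $h$ by $(\cL+\omega_k)^{-1}h$, and then $F_u$ by $Q$. This gives $|\av{Q(\cL-\omega_k)h}|\le C\delta\|\nabla h\|$, which is (\ref{stein}) since $\delta$ is arbitrary.

Equation (\ref{stein}) is Stein's characterization of a Gaussian \cite{stein}. The gap gives $\|h-\av h\|\le C\|Dh\|$, which bounds all moments of $X_k$ by induction. Taking $h=\exp(i\sum_kt_kX_k)$ in (\ref{stein}), we see that the soft $X_k$ converge, with all moments, to independent centered Gaussians of variances $1/(2\Omega_k^\infty)$. Let $\Gamma$ be their joint law. On $L^2(\Gamma)$, the operator
\[
T_\infty=\sum_{k\ {\rm soft}}\Big(-\frac12\frac{\partial^2}{\partial X_k^2}+\Omega_k^\infty X_k\frac{\partial}{\partial X_k}\Big)
\]
has an eigenbasis of Hermite polynomials. Its eigenvalues are $e_n^\infty=\lim e_n/\sqrt P$. Using these polynomials as trial functions, we get
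\begin{equation}
\limsup\,(E_n-E_0)/\sqrt P\le e_n^\infty .
\label{upper}
\end{equation}

It remains to exclude additional states. We use weak convergence across varying Hilbert spaces, in the spirit of Ref.~\cite{KS}. Say that a sequence $f$ of bounded norm has the \textit{shadow} $\hat f\in L^2(\Gamma)$ if $\av{fg(X)}\to\int\hat fg\,d\Gamma$ for every continuous, polynomially bounded function $g$ of finitely many soft coordinates. By separability, a shadow exists along a subsequence. Shadows have two properties.

(a) If $\|Df\|$ is bounded and $k$ is soft, then $D_kf$ has the shadow $\partial\hat f/\partial X_k$. This is (\ref{stein}) for $h=fg(X)$, with $g$ smooth and compactly supported in its variables.

(b) If $b$ is continuous on $[0,\infty)$ and vanishes at infinity, then $b(T)f$ has the shadow $b(T_\infty)\hat f$. Indeed, $h=(1+T)^{-1}f$ satisfies $\av{fg}=\av{hg}+\frac12\sum_k\av{D_kh\,D_kg}$. The functions $g$ in (a) span a core for $T_\infty$, so (a) gives $\hat h=(1+T_\infty)^{-1}\hat f$. The Stone--Weierstrass theorem gives the general case.

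\textbf{Lemma 4.} \textit{If $f$ has zero shadow and lies in the spectral subspace $T\le\Lambda$ for some fixed $\Lambda$, then $\|f\|\to0$.}

Call a subsequence of unit vectors with these two properties a \textit{ghost} of level $\Lambda$. Suppose that ghosts exist, and let $\Lambda_*$ be the infimum of their levels. Let $h$ be any bounded sequence with zero shadow. If $b$ is supported in $[0,\Lambda_*)$, then $b(T)h\to0$, since otherwise (b) would produce a ghost of level below $\Lambda_*$. Hence
\begin{equation}
\av{hTh}\ge\Lambda_*\|h\|^2-o(1).
\label{floor}
\end{equation}
The same observation and a diagonal argument give a ghost $f$ with $\|(T-\Lambda_*)f\|\to0$. Since $\av f\to0$, the gap shows that $\Lambda_*>0$.

We have $\|Df\|^2\to2\Lambda_*$. By (a), Eq.~(\ref{floor}) applies to each soft $D_kf$. By (\ref{modes}) with $\Lambda=0$, the modes that are not soft contribute $o(1)$ to $\|Df\|^2$, and those with $k>K$ contribute at most $C/K$. We may therefore sum (\ref{floor}) over $k$, to get $\sum_k\av{D_kf\,TD_kf}\ge2\Lambda_*^2-o(1)$. The second inequality in (\ref{modes}) then yields
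\[
\sum_k\|(T-\Lambda_*)D_kf\|^2\le2\Lambda_*^3-4\Lambda_*^3+2\Lambda_*^3+o(1)=o(1).
\]
By the first inequality, $\|Df\|\to0$, a contradiction. Q.E.D.

Now take the first $n+1$ orthonormal eigenfunctions of $T$. By (\ref{upper}), we may assume that their eigenvalues have finite limits $\Lambda_0\le\dots\le\Lambda_n$. Their shadows are linearly independent by Lemma~4. By (b), the shadows are eigenfunctions of $T_\infty$ with these eigenvalues. Thus $\Lambda_n\ge e_n^\infty$, which together with (\ref{upper}) proves the first assertion of Theorem~1. The second follows from the convergence of moments and from (b) applied to Hermite polynomials.

\textit{Locating the beads}.---
Let $x'$ and $x''$ be the first and last coordinates of a block $B$, and put $I_B=[x'-2\delta,x''+2\delta]$. Let $a>0$ be continuous on $[0,1]$ and extended by constants. For every normalized $\Phi\in H_0^1(S)$,
\begin{equation}
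\frac12\sum_{i\in B}\int_Sa(x_i)|\partial_i\Phi|^2\ge\gamma(B)^3\int_S\frac{\min_{I_B}a}{|I_B|^2}\,|\Phi|^2-\frac{CP\ell^2}{\delta^2}\max a .
\label{block}
\end{equation}
To see this, multiply $\Phi$ by $\chi(x'-s)\chi(x''-t)$, where $\int\chi^2=1$ and $\chi$ is supported in $[-\delta,\delta]$. Integrating the energies of these pieces over $s$ and $t$ reproduces the left side, up to the stated error. In each piece, the block is confined to the box $[s-\delta,t+\delta]\subset I_B$, which gives the main term.

Consider a partition into a fixed number of blocks. Along a subsequence, let their mean lengths tend to $d_B$, and let $\gamma(B)/E_0^{1/3}\to\theta_B$. Use (\ref{block}) with $\Phi=\psi$ and $a=1$, together with (\ref{var}). This gives $\sum_B\theta_B^3/(d_B+4\delta)^2\le1$ for every $\delta>0$. Also $\sum_Bd_B=1$, and $\sum_B\theta_B\ge1$ by (\ref{subadd}). This is the equality case of H\"older's inequality, so
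\begin{equation}
\theta_B=d_B;\qquad\text{in particular,}\qquad \max_i\big|\bar x_i-\gamma(\{1,\dots,i\})/E_0^{1/3}\big|\to0 .
\label{beads}
\end{equation}

We can now prove the Corollary. The ergodic theorem gives $\max_i|s_i-i/N|\to0$, and hence (A). For the unnormalized masses, $\gamma$ is subadditive and comparable to $\sum m_i^{-1/3}$. By Kingman's subadditive ergodic theorem \cite{kingman}, $\gamma(\{1,\dots,i\})/i$ tends almost surely to a positive constant. This gives $P\to P_\infty$ and, by (\ref{beads}), $\max_i|\bar x_i/L-i/N|\to0$.

The frequencies of a string depend continuously on its mass distribution in the weak topology, because its Green function is continuous. In case (i), the normalized mass distribution tends to $dx$. So (B) holds, $\Omega_k\to\sqrt3\,\pi k$, and Theorem~1 gives the claim.

In case (ii), $N^{-1/\alpha}\sum_im_i\delta_{i/N}$ converges in law to the measure generated by a stable subordinator. This identifies the limit of $N^{1+1/\alpha}\omega_k^2$. It also bounds the sum in (B) from below with probability arbitrarily close to one. Theorem~1 holds for every deterministic sequence satisfying (A) and (B), so $(E_n-E_0)/e_n\to1$ in probability. Q.E.D.

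\textit{Motion of large amplitude}.---
Suppose that $\sum_im_i\delta_{\bar x_i}$ converges weakly to $\rho(y)\,dy$, with $\rho$ continuous and positive on $[0,1]$. In case (i) of the Corollary, $\rho=1$. Let $\varphi(t,\cdot)$, $0\le t\le t_*$, be a smooth family of increasing diffeomorphisms of $[0,1]$ that solves the nonlinear string equation
\begin{equation}
\rho\,\varphi_{tt}+(\varphi_y^{-3})_y=0 .
\label{nonlinear}
\end{equation}
Denote the inverse map by $\eta(t,\cdot)$. As functions of $x=\varphi(t,y)$, the fields $\varrho=\rho/\varphi_y$, $v=\varphi_t$ and $p=\varphi_y^{-3}$ solve the Euler equations
\[
\varrho_t+(\varrho v)_x=0,\qquad(\varrho v)_t+(\varrho v^2+p)_x=0,\qquad p_t+vp_x+3pv_x=0 .
\]

Let $\Psi_t=e^{-itH/\sqrt P}\Psi_0$, with $\Psi_0\in H_0^1(S)$ normalized, and let $\av\cdot_t$ be the expectation in $\Psi_t$. Put $\hat p_i=-iP^{-1/2}\partial/\partial x_i$, $\pi_i=\hat p_i-m_iv(t,x_i)$ and $\eta_i=\eta(t,x_i)$. Define
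\[
{\cal K}[a]=\sum_i\frac1{2m_i}\int_Sa(x_i)|\pi_i\Psi_t|^2,\qquad {\cal D}=\sum_im_i\av{(\eta_i-\bar x_i)^2}_t .
\]

\textbf{Theorem 2.} \textit{Assume (A). If ${\cal D}\to0$ and ${\cal K}[1]\to\frac12\int p\,dx$ at $t=0$, then the same holds for every $t\le t_*$. Moreover, the mean densities of mass, of momentum $\sum_i\hat p_i$ and of energy $H/P$ converge weakly to $\varrho$, $\varrho v$ and $\frac12(\varrho v^2+p)$.}

The hypothesis says that the gas starts at zero temperature. By (\ref{var}), it holds for the ground state with an imprinted phase, $\Psi_0=\exp[i\sqrt P\sum_im_i\int_0^{x_i}v(0,x)dx]\,\psi$, when $\varphi(0,y)=y$.

We use the relative energy method \cite{dafermos}. The first step is a static bound. Let $i(y)$ be the index with $\bar x_{i-1}<y\le\bar x_i$. For positive Lipschitz functions $a$ and $b$, uniformly over normalized $\Phi$,
\begin{equation}
\frac1{2P}\sum_i\int_Sa(x_i)|\partial_i\Phi|^2\ge\frac32\int_S|\Phi|^2\int_0^1(ab^2)^{1/3}(x_{i(y)})\,dy-\int_0^1b\,dx-o(1).
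\label{lda}
\end{equation}
Indeed, divide the particles into $K$ blocks according to which interval $((k-1)/K,k/K]$ contains $\bar x_i$. Then $\gamma(B)^3/P\to1/(2K^3)$ by (\ref{beads}). Apply (\ref{block}) with $\delta=K^{-2}$. If $a_B$ and $b_B$ are the minima over $I_B$, the inequality of arithmetic and geometric means gives
\[
\frac{a_B}{2K^3|I_B|^2}\ge\frac3{2K}(a_Bb_B^2)^{1/3}-b_B|I_B| .
\]
The blocks do not overlap, so $\sum_Bb_B|I_B|\le\int b+C/K$ and $\sum_B|I_B|\le C$. The latter bound lets us replace the minima in the first term by the values at $x_{i(y)}$, at a total cost $C/K+o(1)$. Letting $K\to\infty$ after $N\to\infty$ proves (\ref{lda}).

Call a pair of smooth functions $w(y),V(y)$ \textit{balanced} if $\rho V'=-\frac32w'$. For such a pair put
\[
{\cal R}(w,V)={\cal K}[(w\varphi_y^2)\circ\eta]+\sum_im_i\av{V(\eta_i)}_t-\int_0^1(\tfrac12w+\rho V)\,dy .
\]
This is linear in the pair. Put also ${\cal J}=\sum_im_i^{-1}\int_S({\rm Re}\,\bar\Psi_t\pi_i\Psi_t)^2/|\Psi_t|^2$. We claim that, if $w>0$,
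\begin{equation}
{\cal R}(w,V)\ge c{\cal J}-C{\cal D}-o(1).
\label{coercive}
\end{equation}

Split ${\cal K}$ into the kinetic energy of $|\Psi_t|$ and that of the current. The latter is at least $c{\cal J}$. To the former apply (\ref{lda}), with $a=(w\varphi_y^2)\circ\eta$ and $b=(w/\varphi_y)\circ\eta$. The function $\xi(y)=\eta_{i(y)}$ is monotone in every configuration. Hence sums weighted by $m_i$ may be replaced by integrals against $\rho\,dy$, with a uniform error $o(1)$. We get
\[
{\cal R}(w,V)\ge c{\cal J}+\Big\langle\int_0^1\Big[\tfrac32\big(w(\xi)-w(y)\big)+\rho(y)\big(V(\xi)-V(y)\big)\Big]dy\Big\rangle_t-o(1).
\]
The terms linear in $\xi-y$ cancel because the pair is balanced. The remainder is bounded by $C{\cal D}+o(1)$, which proves (\ref{coercive}).

Now choose $w=\varphi_y^{-2}$ and $V=\int_0^y\varphi_{tt}\varphi_y$. By (\ref{nonlinear}), both $(w,V)$ and $(w_t,V_t)$ are balanced. Since $v$ vanishes at the walls, (\ref{rellich}) gives the momentum balance with no boundary term. Together with the continuity equation and conservation of energy, it yields
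\begin{align*}
\frac d{dt}{\cal K}[1]&=-2{\cal K}[v_x]-\sum_i{\rm Re}\av{(v_t+vv_x)(x_i)\,\pi_i}_t+O\Big(\sum_i\frac1{Pm_i}\Big),\\
\frac d{dt}\sum_im_i\av{V(\eta_i)}_t&=\sum_im_i\av{V_t(\eta_i)}_t+\sum_i{\rm Re}\av{(v_t+vv_x)(x_i)\,\pi_i}_t .
\end{align*}
These hold for finite sums of eigenfunctions and, in integrated form, extend to $H_0^1$ by density. We add them, and use (\ref{scales}) and $(w_t\varphi_y^2)\circ\eta=-2v_x$:
\[
\frac d{dt}{\cal R}(w,V)={\cal R}(w_t,V_t)+o(1).
\]
For large $C$, apply (\ref{coercive}) to the pair $(Cw-w_t,\,CV-V_t)$. It bounds the right side by $C{\cal R}(w,V)+C'{\cal D}+o(1)$. The continuity equation also gives $\dot{\cal D}\le C({\cal D}+{\cal J})$. All errors are uniform in $t$.

For large $C_1$, the quantity ${\cal S}={\cal R}(w,V)+C_1{\cal D}$ therefore satisfies ${\cal S}\ge c{\cal J}+{\cal D}-o(1)$ and $\dot{\cal S}\le C{\cal S}+o(1)$. Initially ${\cal S}\to0$. By Gronwall's inequality, ${\cal D}$, ${\cal J}$ and ${\cal R}(w,V)$ tend to zero for all $t\le t_*$. This gives the limits of the mass and momentum densities and of ${\cal K}[1]$.

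Finally, (\ref{lda}) now gives $\liminf{\cal K}[a]\ge\frac12\int ap\,dx$ for all smooth $a>0$. Applying this also to $C-a$ turns it into a limit, which identifies the energy density. Q.E.D.

\textit{Summary and outlook}.---
We have found the low-lying spectrum and the zero-temperature dynamics of the hard-core problem at large $N$, without any reflection symmetry. Both are governed by one string, whose tension $6E_0/L$ is fixed by the ground state energy. The string is uniform for ergodic masses of finite mean, and it stays random for heavy-tailed masses.

Theorem~1 also has a probabilistic reading. The operator $-\cL$ generates Brownian motions of variances $1/m_i$, conditioned never to meet each other or the walls. Shadows commute with $e^{-tT}$ and with multiplication by bounded continuous functions of the $X_k$. So the soft normal coordinates of the stationary process converge, in finite-dimensional distributions, to independent Ornstein--Uhlenbeck processes.

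Our results concern a fixed number of levels and give no rate of convergence. They do not cover positive temperature or times past the first shock. In those regimes the difference between kaleidoscopic and generic masses should become macroscopic, and describing it remains an open problem.

\end{document}
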